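\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\step}[2]{\smallskip\noindent\underline{Step #1}. \textit{#2}.}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\la}{\lambda}
\newcommand{\vr}{\varrho}
\newcommand{\les}{\lesssim}

\title{A short proof of blowup for smooth equivariant solutions to the energy critical Landau--Lifshitz flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Xu and Zhao. For all coefficients $\rho_1\in\RR$, $\rho_2>0$, the 1-equivariant Landau--Lifshitz flow from $\RR^2$ to $\mathbb S^2$ has a codimension one set of smooth data near the ground state which blow up at the rate $(T-t)/|\log(T-t)|^2$, with a convergent phase and an $\dot H^2$ remainder. We write the flow as one scalar heat equation whose stationary solutions include all constants. The proof then consists of a dissipative energy estimate for the time derivative of the solution and one identity obtained by testing against a backward heat kernel. No approximate solution, orthogonality condition or Morawetz correction is needed.
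\end{abstract}

\section{Introduction}

\subsection{Setting of the problem}
This paper concerns the Landau--Lifshitz equation of ferromagnetism in the plane,
\begin{equation}\label{LL}
u_t=\rho_1\,u\wedge\Delta u-\rho_2\,u\wedge(u\wedge\Delta u),\qquad u|_{t=0}=u_0,\qquad u(t,x)\in\mathbb S^2,\quad x\in\RR^2,
\end{equation}
with $\rho_1\in\RR$ and damping $\rho_2>0$. In terms of the tension field $\mathcal T(u)=\Delta u+|\nabla u|^2u$ it reads
\begin{equation}\label{LL2}
u_t=(\rho_2+\rho_1\,u\wedge)\,\mathcal T(u).
\end{equation}
The Dirichlet energy $\int|\nabla u|^2$ does not increase along the flow. It is unchanged by the symmetries $u\mapsto e^{\Theta R}u(t/\la^2,x/\la)$, where $R=e_3\wedge$, so the problem is energy critical. A map is 1-equivariant if it has the form $e^{\theta R}\bar u(r)$ in polar coordinates $(r,\theta)$. The ground state in this class is the harmonic map
\[
Q(x)=\frac{1}{1+r^2}\,\big(2x_1,\ 2x_2,\ 1-r^2\big).
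\]

\subsection{Related geometric flows}
When $\rho_1=0$, \eqref{LL} is the harmonic map heat flow. Its first planar finite-time singularities are due to Chang, Ding and Ye \cite{CDY}. The rate $(T-t)/|\log(T-t)|^2$ was derived formally by van den Berg, Hulshof and King \cite{BHK}. It was established by Rapha\"el and Schweyer \cite{RS} for corotational maps, and by D\'avila, del Pino and Wei \cite{DPW} without symmetry.

When $\rho_2=0$, \eqref{LL} is the Schr\"odinger map flow. Merle, Rapha\"el and Rodnianski \cite{MRR} obtained the same rate for a codimension one set of data. Perelman \cite{Per} found a continuum of other rates, and Jendrej, Xu, Yuan and Zhao \cite{JXYZ} recently constructed the quantized ones.

For the general flow, Gustafson, Nakanishi and Tsai \cite{GNT} excluded blowup near equivariant harmonic maps of degree at least three. In degree one, blowup was predicted by van den Berg and Williams \cite{BW} and proved by Xu and Zhao \cite{XZ}, who extended the method of \cite{MRR}. Wei, Zhang and Zhou \cite{WZZ} later built non-equivariant solutions with several bubbles by inner-outer gluing and the distorted Fourier transform.

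\subsection{Statement of the result}
We give a new proof of the main theorem of \cite{XZ}.

\begin{theorem}[Existence and description of blowup]\label{main}
Let $\rho_1\in\RR$ and $\rho_2>0$. There are smooth 1-equivariant data $u_0$, with $u_0-Q\in C_c^\infty(\RR^2)$ and $\|\nabla(u_0-Q)\|_{L^2}$ as small as we wish, whose solution to \eqref{LL} blows up at a finite time $T$ in the following way. There exist $(\Theta,\la)\in C^1([0,T),\RR\times\RR_+^*)$ and $u^*\in\dot H^1$ such that, as $t\to T$,
\begin{gather}
u(t)-e^{\Theta(t)R}Q\Big(\frac{\cdot}{\la(t)}\Big)\to u^*\quad\text{in }\dot H^1,\label{conv}\\
\la(t)=C(u_0)\big(1+o(1)\big)\frac{T-t}{|\log(T-t)|^2},\quad C(u_0)>0,\qquad \Theta(t)\to\Theta(u_0)\in\RR.\label{rate}
\end{gather}
Moreover,
\begin{equation}\label{reg}
\Delta u^*\in L^2.
\end{equation}
This behavior holds on a set of codimension one: in the family of data \eqref{data}, it occurs for every small scale $\la_0$, every sufficiently small perturbation $\varepsilon$, and a suitable value of the single real parameter $\alpha$.
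\end{theorem}

\paragraph{Comments on the result}\mbox{}

1. \textit{On the codimension.} As in \cite{MRR,XZ}, codimension one means that one real parameter is tuned while the rest of the data is free. We do not claim that the blowup data form a manifold.

2. \textit{On the simplification.} The proof in \cite{XZ} uses a third order approximate solution, four orthogonality conditions, a fourth order energy with a four-term Morawetz correction, and the coercivity and interpolation bounds of \cite{MRR}. None of these appears below. The outside inputs are the standard local theory of semilinear heat equations and the fact that a disc does not retract onto its boundary. We use $\rho_2>0$ throughout, and our constants degenerate as $\rho_2\to0$.

3. \textit{On the origin of the ideas.} The stereographic ansatz $x/f(t,r)$ was used by Linhart and Sadun \cite{LS} in their numerical study of wave maps. The factorized operator $\cL$ below is a form of the Bogomol'nyi structure exploited in \cite{GNT,MRR,RS}. Estimating $f_t$ is in the spirit of the nonlinear adapted derivatives of Kim, Kwon and Oh \cite{KKO}. A complex parameter combining scale and phase, driven by an outer heat equation, appears in \cite{DPW,WZZ}, and our heat kernel identity is a differential counterpart of the matching conditions in \cite{BHK,DPW}. Gaussian projections combined with topological shooting are classical, see \cite{MZ}. The new observation is that the bound on $f_t$ and this one identity close on each other, with no profile subtracted.

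\paragraph{Notations}
We identify $\RR^2$ with $\CC$ and $\RR^3$ with $\CC\times\RR$, and we put
\[
z=\rho_2+i\rho_1,\qquad \operatorname{Re}z>0.
\]
We fix a smooth even function $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Constants in $\les$, $\sim$ and $O(\cdot)$ depend only on $z$ and $\chi$ unless we say otherwise. A dot denotes $d/dt$. Integrals without limits are over $r\in(0,\infty)$.

\subsection{Strategy of the proof}
Let $\tau=T-t$ and $\ell=|\log\tau|$.

\step{1}{Reduction} We write $u$ in the stereographic coordinate as $f(t,r)/x$. The maps $e^{\Theta R}Q(\cdot/\la)$ become the constants $f\equiv\mu=\la e^{-i\Theta}$. The modulation parameter $\mu(t)$ is then just the value of $f$ at a prescribed radius of size $\la$.

\step{2}{Energy estimate} The function $h=f_t$ solves a heat equation whose forcing has size $\ell^{-2}\tau^{-1}$. Dissipation bounds $h_r$, and this shows that $h$ is close to $\dot\mu$ in the parabolic region $r\les\sqrt\tau$. Integrating the equation once in $r$ gives $f_r\approx z^{-1}\dot\mu\,r\log(r/\la)$ for $\la\ll r\les\sqrt\tau$.

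\step{3}{The blowup law} Let $P$ be the integral of $f-\mu$ against a backward heat kernel. Step 2 gives $P\approx\ell\dot\mu/(2z)$, and the equation gives $\dot P\approx-\dot\mu/(2z\tau)$. Hence $\ell P$ is almost conserved and $\ell^2\dot\mu$ converges. A shooting argument makes $\mu$ reach $0$ at time $T$.

\paragraph{Structure of the paper}
Section \ref{S2} derives the scalar equation, and Section \ref{S3} defines the data. Section \ref{S4} sets up the trapped regime and proves the law for $\mu$. Section \ref{S5} contains the energy estimates and the shooting argument. Theorem \ref{main} is proved in Section \ref{S6}. The local theory is recalled in Appendix \ref{SA}.

\section{1-equivariant flow in the stereographic coordinate}\label{S2}

\subsection{The scalar equation}
For $(x,\zeta)\in\CC^2\setminus\{0\}$, let
\[
U(x,\zeta)=\frac{\big(2x\bar\zeta,\ |\zeta|^2-|x|^2\big)}{|x|^2+|\zeta|^2}\in\mathbb S^2,\qquad Q_\mu=U(\cdot,\mu).
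\]
Then $Q_\mu=e^{\Theta R}Q(\cdot/\la)$ for $\mu=\la e^{-i\Theta}$. We look for solutions of the form
\[
u(t,x)=U\big(x,f(t,r)\big),\qquad f(t,r)\in\CC,\qquad N:=r^2+|f|^2>0.
\]
Such maps are 1-equivariant. For $x\ne0$, their stereographic coordinate is $v=(u_1-iu_2)/(1-u_3)=f/x$. In this chart $u\wedge$ is multiplication by $i$, so \eqref{LL2} becomes
\[
v_t=z\Big(\Delta v-\frac{2\bar v\,(v_{x_1}^2+v_{x_2}^2)}{1+|v|^2}\Big).
\]
Since $x\Delta v=f_{rr}-f_r/r$ and $x^2(v_{x_1}^2+v_{x_2}^2)=f_r^2-2ff_r/r$, this is equivalent to
\begin{equation}\label{eq2}
f_t=z\Big(f_{rr}-\frac{f_r}{r}+S\Big),\qquad S=\frac{4|f|^2f_r}{rN}-\frac{2\bar ff_r^2}{N}.
\end{equation}
Using $|f|^2=N-r^2$, we can also write it as
\begin{equation}\label{eq4}
f_t=z\Big(f_{rr}+\frac3rf_r-\frac{4r+2\bar ff_r}{N}f_r\Big).
\end{equation}
This is a semilinear heat equation for a radial function on $\RR^4$. We solve it in the spaces $\cX^s=\CC\oplus H^s_{\rm rad}(\RR^4)$ and $\cX^\infty=\bigcap_s\cX^s$.

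\begin{lemma}[Local theory]\label{local}
Let $f_0\in\cX^\infty$ with $f_0(0)\neq0$. Then \eqref{eq4} has a unique maximal solution $f\in C^\infty([0,T_+),\cX^\infty)$ with $N>0$. On compact subintervals of $[0,T_+)$ it depends continuously on $f_0$ in the $\cX^5$ norm. If $T_+<\infty$, then $(1+|f_r|)/\sqrt N$ is unbounded on $[0,T_+)\times[0,\infty)$. The map $u=U(x,f)$ is the smooth solution of \eqref{LL} with data $U(x,f_0)$.
\end{lemma}

The proof is standard and is given in Appendix \ref{SA}. This regularity justifies all integrations by parts below.

\subsection{The linearized operator}
Given $\mu\neq0$, put $\la=|\mu|$ and
\[
\vr=\sqrt{r^2+\la^2},\qquad \omega=\frac{r^3}{\vr^4},\qquad \|k\|^2=\int|k|^2\omega\,dr,\qquad
\cL k=\frac{(\omega k_r)_r}{\omega}=k_{rr}+\Big(\frac3r-\frac{4r}{\vr^2}\Big)k_r .
\]
Then \eqref{eq4} takes the form
\begin{equation}\label{eqL}
f_t=z(\cL f+Bf_r),\qquad B=\frac{4r(|f|^2-\la^2)}{\vr^2N}-\frac{2\bar ff_r}{N}.
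\end{equation}
The function $U$ is homogeneous of degree zero and $|(x,\mu)|=\vr$. By the mean value theorem,
\begin{equation}\label{grad}
|f-\mu|\le\frac\vr2\quad\Longrightarrow\quad N\sim\vr^2,\qquad\big|\nabla\big(U(x,f)-Q_\mu\big)\big|\les\frac{|f-\mu|}{\vr^2}+\frac{|f_r|}{\vr}.
\end{equation}
We have $\omega\le1/\vr$ everywhere and $\omega\ge1/(4r)$ for $r\ge\la$. The primitive of $\omega$ satisfies
\begin{equation}\label{Omega}
\Omega:=\int_0^r\omega=\log\frac\vr\la-\frac{r^2}{2\vr^2},\qquad \frac\Omega\omega=r\log\frac\vr\la+O(r).
\end{equation}
For the last relation, use $\Omega\le r\omega$ when $r\le\la$, and $1/\omega=r+O(\la^2/r)$ when $r\ge\la$. Since $\omega\,dr$ is scale invariant,
\begin{equation}\label{scal}
\big\|\vr^{-2}\log(e\vr/\la)\big\|\sim\la^{-2},\qquad\|r^{-1}\|\sim\la^{-1},\qquad\|\vr^{-1/5}\|\sim\la^{-1/5}.
\end{equation}

\begin{lemma}[Weighted inequalities]\label{ineq}
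Let $k\in\cX^\infty$ and $\sigma\sim\la$. Then
\begin{align}
|k(r)-k(\sigma)|&\les\frac{\vr^2}{r}\|k_r\|\qquad\text{for }r>0,\label{I1}\\
\|\la\vr^{-2}k_r\|&\les\|\cL k\|,\label{I2}\\
|k_r(r)|&\les r^{4/5}\big(\|k_r\|+\|\cL k\|\big)\qquad\text{for }r\ge\la.\label{I3}
\end{align}
\end{lemma}

\begin{proof}
We have $1/\omega\le2(r+\la^4r^{-3})$, so $|\int_\sigma^r\omega^{-1}|\les\vr^4/r^2$. Cauchy--Schwarz gives \eqref{I1}.

Let $g=\omega k_r=\int_0^r\omega\cL k$. Then $|g|^2\le\Omega\|\cL k\|^2$, and by \eqref{Omega}
\[
\|\la\vr^{-2}k_r\|^2\le\|\cL k\|^2\int\frac{\la^2}{\vr^4}\frac\Omega\omega\,dr\les\|\cL k\|^2 .
\]
This is \eqref{I2}. Next we use $g_r=\omega\cL k$, $g(\infty)=0$ and $\omega\le1/r$ to get
\[
|g(r)|^2\le\frac2r\|k_r\|\,\|\cL k\|\quad(r\ge1),\qquad|g(r)-g(1)|\le|\log r|^{1/2}\|\cL k\|\quad(r\le1).
\]
Thus $|g|\les r^{-1/5}(\|k_r\|+\|\cL k\|)$ for all $r>0$. This implies \eqref{I3}, because $1/\omega\le4r$ for $r\ge\la$.
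\end{proof}

\section{Construction of the initial data}\label{S3}
Let $\la_0>0$ be small, and put
\[
M=|\log\la_0|,\qquad r_0=M\sqrt{\la_0}.
\]
In this section $\vr$, $\omega$, $\cL$ and $\|\cdot\|$ are taken with $\la=\la_0$. Define $\psi$ and $\varphi$ by
\begin{equation}\label{psi}
\psi_r(r)=-\frac{1}{zM^2\omega(r)}\int_0^r\chi(s/r_0)\,\omega(s)\,ds,\qquad\psi(\la_0)=0,\qquad\varphi=\chi\psi.
\end{equation}
Substituting $s=rs'$ shows that $\psi_r$ is smooth and odd, so $\varphi\in C^\infty_c(\RR^4)$. Our data are
\begin{equation}\label{data}
u_0=U(x,f_0),\qquad f_0=\la_0e^{i\alpha}+\varphi+\varepsilon,
\end{equation}
where $\alpha\in\RR$, and $\varepsilon\in H^\infty_{\rm rad}(\RR^4)$ satisfies $\varepsilon(\la_0)=0$ and $\|\varepsilon\|_{H^5}<\epsilon_0(\la_0)$. The condition $\varepsilon(\la_0)=0$ is a normalization: it says that $u_0$ crosses the equator at $r=\la_0$, with phase $-\alpha$.

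\begin{lemma}[Initial bounds]\label{init}
Let $\la_0$, and then $\epsilon_0(\la_0)>0$, be small enough. Then $f_0(0)\ne0$. If $h_0$ denotes the right side of \eqref{eq4} at $f_0$, then uniformly in $\alpha$ and $\varepsilon$,
\begin{gather*}
|\partial_rf_0|\le\tfrac12\vr^{4/5},\qquad\|\partial_rf_0\|+\|h_0\|+\big\|\nabla(u_0-Q_{\la_0e^{i\alpha}})\big\|_{L^2(\RR^2)}\les M^{-1},\\
\|\partial_rh_0\|\les M^{-2}r_0^{-1},\qquad h_0(\la_0)=-M^{-2}+O(\la_0).
\end{gather*}
\end{lemma}

\begin{proof}
First let $\varepsilon=0$. Everything is then supported in $r\le2$. The integral in \eqref{psi} is at most $\Omega(\min(r,2r_0))$, so \eqref{Omega} gives $|\psi_r|\les r/M$. From the equation $\cL\psi=-\chi(r/r_0)/(zM^2)$ we get $|\psi_{rr}|\les1/M$, and also $|\psi_{rrr}|\les1/M$ on $[1,2]$. Hence
\[
|\varphi|\les\frac{\vr^2}M,\qquad|\varphi_r|\les\frac rM,\qquad|\varphi_{rr}|\les\frac1M,\qquad z\cL\varphi=-\frac{\chi(r/r_0)}{M^2}+E,
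\]
where $E$ is supported in $[1,2]$ and $|E|+|E_r|\les1/M$. It follows that $N\sim\vr^2$ and $|B|+\vr|B_r|\les1/M$. By \eqref{eqL},
\[
h_0=-M^{-2}\chi(r/r_0)+E+zB\varphi_r,\qquad|B\varphi_r|+\vr\,|(B\varphi_r)_r|\les\vr M^{-2}.
\]
The bounds now follow from \eqref{grad} and from
\[
\|\mathbf 1_{r\le2}\|\les\sqrt M,\qquad\|\vr\mathbf 1_{r\le2}\|\les1,\qquad\|\partial_r(\chi(r/r_0))\|\les r_0^{-1}.
\]
The first bound even holds with $1/4$ in place of $1/2$.

Now fix $\la_0$. The map $f_0\mapsto h_0$ is continuous from $\cX^5\cap\{f_0(0)\neq0\}$ to $H^3(\RR^4)\subset L^\infty$. Also $\vr\ge\la_0$ and $\|k\|\les\la_0^{-2}\|k\|_{L^2(\RR^4)}$. Therefore the bounds persist, uniformly in $\alpha$, when $\|\varepsilon\|_{H^5}$ is small enough.
\end{proof}

\section{The trapped regime}\label{S4}

\subsection{Bootstrap setup}
Fix $\la_0$ and $\varepsilon$. The shooting parameter is a point $m_0$ of the disc $\DD=\{m\in\CC:|m-1|\le1/2\}$. It determines the phase $\alpha$ and a candidate blowup time $T\in(0,1)$ through
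\[
\alpha=\arg m_0,\qquad\frac{T}{|\log T|^2}=\frac{\la_0}{|m_0|}.
\]
In particular $T\sim r_0^2$ and $|\log T|=M+O(\log M)$. Let $f$ be the solution with data \eqref{data}, and let $h=f_t$. For $t<\min(T,T_+)$ we define
\[
\tau=T-t,\qquad\ell=|\log\tau|,\qquad\sigma=|m_0|\frac{\tau}{\ell^2},\qquad\mu(t)=f(t,\sigma(t)),\qquad m=\frac{\ell^2\mu}{\tau}.
\]
Then $\dot\ell=1/\tau$, $\sigma(0)=\la_0$, $\mu(0)=\la_0e^{i\alpha}$ and $m(0)=m_0$. From now on $\vr$, $\omega$, $\cL$ and $\|\cdot\|$ are taken with $\la=|\mu(t)|$. With
\[
\delta=M^{-1/2},\qquad\beta=\tau^{-1/2}\ell^{-3/2},
\]
the bootstrap bounds are
\begin{gather}
m\in\DD,\label{B1}\\
|\dot\mu|\le2\ell^{-2},\qquad|f_r|\le\vr^{4/5},\qquad\|f_r\|\le\delta,\qquad\|h\|\le\delta,\qquad\|h_r\|\le\beta.\label{B2}
\end{gather}
We have
\begin{equation}\label{mudot}
\dot\mu=h(t,\sigma)+\dot\sigma f_r(t,\sigma),\qquad|\dot\sigma|\les\ell^{-2}.
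\end{equation}
So Lemma \ref{init} gives
\begin{equation}\label{mu0}
(\ell^2\dot\mu)(0)=-1+O(M^{-1}\log M),
\end{equation}
and shows that all the inequalities in \eqref{B2} are strict at $t=0$.

\begin{proposition}[Trapped regime]\label{trap}
Let $\la_0$ be small enough, and let $\varepsilon$ be as in \eqref{data}. There is $m_0\in\DD$ for which $T_+\ge T$ and \eqref{B1}, \eqref{B2} hold on $[0,T)$.
\end{proposition}

The proof is in Section \ref{closing}. Until then we assume that \eqref{B1} and \eqref{B2} hold on some interval $[0,t_1]$ with $t_1<\min(T,T_+)$. All constants are independent of $t_1$, $m_0$, $\la_0$ and $\varepsilon$. Since $\ell\gtrsim M$ is large, we have
\begin{equation}\label{sizes}
\la\sim\sigma\sim\tau\ell^{-2},\qquad|\dot\la|\les\ell^{-2},\qquad\la^{-2/5}\le\beta\le\ell^{-2}\tau^{-1}.
\end{equation}

\subsection{Pointwise bounds}
The next lemma takes the place of an approximate solution.

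\begin{lemma}[Shape of the solution]\label{point}
On $[0,t_1]$ we have
\begin{equation}\label{P1}
|f-\mu|\le\frac\vr2,\qquad|f-\mu|\les\vr^{9/5},\qquad N\sim\vr^2,\qquad|B|\les\vr^{-1/5},
\end{equation}
and
\begin{equation}\label{P2}
h=\dot\mu+O\Big(\frac{\beta\vr^2}{r}\Big),\qquad f_r=\frac{\dot\mu}{z}\,\frac\Omega\omega+O(\beta\vr^2).
\end{equation}
\end{lemma}

\begin{proof}
Integrating $|f_r|\le\vr^{4/5}$ from $\sigma$ to $r$ gives $|f-\mu|\les\vr^{9/5}$. For $r\le\la$ this is much smaller than $\vr$. For $r\ge\la$, \eqref{I1} gives $|f-\mu|\les\delta\vr$. So $|f-\mu|\le\vr/2$ and $N\sim\vr^2$, and then $|B|\les|f-\mu|\vr^{-2}+|f_r|\vr^{-1}\les\vr^{-1/5}$.

By \eqref{mudot} and \eqref{sizes}, $|\dot\mu-h(t,\sigma)|\les\la^{4/5}\le\beta\la$. Together with \eqref{I1}, this proves the first part of \eqref{P2}. Next, $|Bf_r|\les\vr^{3/5}\le\la^{-2/5}\vr\le\beta\vr$. Thus \eqref{eqL} gives
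\[
(\omega f_r)_r=\omega\Big(\frac hz-Bf_r\Big)=\frac{\dot\mu}z\,\omega+O\Big(\frac{\beta r^2}{\vr^2}\Big).
\]
As $r^2/\vr^2$ is increasing, the integral of the error over $[0,r]$ is $O(\beta r^3/\vr^2)=O(\beta\vr^2\omega)$.
\end{proof}

\subsection{Modulation equation}

\begin{proposition}[Modulation equation]\label{mod}
For $0\le t\le t'\le t_1$,
\begin{equation}\label{cauchy}
\big|(\ell^2\dot\mu)(t')-(\ell^2\dot\mu)(t)\big|\les\ell(t)^{-1/2}.
\end{equation}
In particular, by \eqref{mu0},
\begin{equation}\label{mod1}
\ell^2\dot\mu=-1+O(\delta)\qquad\text{on }[0,t_1].
\end{equation}
\end{proposition}

\begin{proof}
Let
\[
G=\frac{1}{2z\tau}e^{-r^2/(4z\tau)},\qquad\Phi=\frac{G}{2z\tau},\qquad k=f-\mu,\qquad P=\int k\,\Phi\,r\,dr.
\]
Since $\operatorname{Re}z>0$, we have $|G|\les\tau^{-1}e^{-cr^2/\tau}$ for some $c>0$. Direct computation gives
\[
r\Phi=-G_r,\qquad\int G\,r\,dr=1,\qquad\Phi_t=-z\Big(\Phi_{rr}+\frac3r\Phi_r\Big).
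\]
By \eqref{P1}, $|k(t,0)|\les\la^{9/5}\le\tau^{9/5}$.

\step{1}{The size of $P$} We integrate by parts and insert \eqref{P2}:
\[
P=\frac{k(t,0)}{2z\tau}+\int f_rG\,dr=\frac{\dot\mu}z\int\frac\Omega\omega\,G\,dr+O\big(\tau^{4/5}+\beta\sqrt\tau\big).
\]
By \eqref{Omega} and \eqref{sizes},
\[
\frac\Omega\omega=r\Big(\frac\ell2+\log\frac{\vr}{\sqrt\tau}+O(\log\ell)\Big).
\]
Also $\int|\log(\vr/\sqrt\tau)|\,|G|\,r\,dr\les1$, because $r\le\vr\le r+\sqrt\tau$. Using $|\dot\mu|\le2\ell^{-2}$ and $\beta\sqrt\tau=\ell^{-3/2}$, we obtain
\begin{equation}\label{Pval}
P=\frac{\ell\dot\mu}{2z}+O(\ell^{-3/2}).
\end{equation}

\step{2}{The derivative of $P$} Since $rk_{rr}-k_r=(rk_r-2k)_r$, two integrations by parts give
\[
\int(rk_{rr}-k_r)\Phi\,dr=2k(t,0)\Phi(t,0)+\int k\,(r\Phi_{rr}+3\Phi_r)\,dr.
\]
We differentiate $P$ using \eqref{eq2}. The last integral cancels against the term containing $\Phi_t$, and we are left with
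\[
\dot P=-\frac{\dot\mu}{2z\tau}+\frac{k(t,0)}{2z\tau^2}+z\int S\,\Phi\,r\,dr.
\]
From $|f_r|\le\vr^{4/5}$ and $|f|\les\la+\vr^{9/5}$ we get
\[
r|S|\les|f|^2\vr^{-6/5}+|f|\vr^{3/5}\les\la^2\vr^{-6/5}+\vr^{12/5}.
\]
Hence $\int|S\Phi|\,r\,dr\les\tau^{-2}(\la^{9/5}+\tau^{17/10})$, and
\begin{equation}\label{Pdot}
\dot P=-\frac{\dot\mu}{2z\tau}+O(\tau^{-3/10}).
\end{equation}

\step{3}{Almost conservation} The leading terms of \eqref{Pval} and \eqref{Pdot} cancel in
\[
\frac d{dt}(\ell P)=\frac P\tau+\ell\dot P=O\big(\ell^{-3/2}\tau^{-1}\big).
\]
Since $\dot\ell=1/\tau$, the integral of the right side over $[t,t']$ is $O(\ell(t)^{-1/2})$. By \eqref{Pval} we have $\ell^2\dot\mu=2z\ell P+O(\ell^{-1/2})$, and \eqref{cauchy} follows.
\end{proof}

\section{Energy method}\label{S5}

\subsection{Equation for the time derivative}
Differentiating \eqref{eq4} in time, we find
\begin{equation}\label{eqh}
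h_t=z(\cL h+F),\qquad F=\Big(B-\frac{2\bar ff_r}{N}\Big)h_r-\frac{2f_r^2}{N}\,\bar h+\frac{4(2r+\bar ff_r)f_r}{N^2}\operatorname{Re}(\bar fh).
\end{equation}

\begin{lemma}[Size of the forcing]\label{force}
On $[0,t_1]$ we have $\|F\|\les\ell^{-2}\tau^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{B2}, \eqref{P1} and $|f|\les\la+\vr^{9/5}$,
\[
|F|\les\vr^{-1/5}|h_r|+\vr^{-2/5}|h|+\frac{\la r}{\vr^4}|f_r||h|.
\]
Consider the last term. Where $\vr\ge\sqrt\la$, it is at most $\vr^{-1/5}|h|$. Where $\vr\le\sqrt\la$, we have $\beta\vr\les\ell^{-2}$, so \eqref{P2} and \eqref{Omega} give
\[
r|h|\les\ell^{-2}\vr,\qquad|f_r|\les\ell^{-2}\vr\log(e\vr/\la).
\]
In that region the last term is therefore $O(\ell^{-4}\la\vr^{-2}\log(e\vr/\la))$. Using $\vr\ge\la$, \eqref{scal} and \eqref{sizes}, we conclude that
\[
\|F\|\les\la^{-1/5}\beta+\la^{-2/5}+\ell^{-4}\la^{-1}\les\ell^{-2}\tau^{-1}.\qedhere
\]
\end{proof}

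\subsection{Energy estimate}

\begin{proposition}[Refined bounds]\label{energy}
On $[0,t_1]$ we have
\[
\|h_r\|\les\ell^{-1/2}\beta,\qquad\|h\|+\|f_r\|\les\delta^{3/2},\qquad|f_r|\les\delta^{1/2}\vr^{4/5}.
\]
\end{proposition}

\begin{proof}
The weight depends on time through $\omega_t=-4\la\dot\la\,\vr^{-2}\omega$.

\step{1}{The bound for $\|h_r\|$} By \eqref{eqh} and an integration by parts,
\[
\frac d{dt}\|h_r\|^2=-2\operatorname{Re}\int h_t\,\overline{\cL h}\,\omega\,dr+\int|h_r|^2\omega_t\,dr\le-2\rho_2\|\cL h\|^2+2|z|\,\|F\|\,\|\cL h\|+\int|h_r|^2\omega_t\,dr.
\]
By \eqref{I2}, the last integral is at most $4|\dot\la|\,\|h_r\|\,\|\la\vr^{-2}h_r\|\les\|h_r\|\,\|\cL h\|$. Young's inequality absorbs $\|\cL h\|$ into the dissipation, and Lemma \ref{force} gives
\[
\frac d{dt}\|h_r\|^2\les\|F\|^2+\|h_r\|^2\les\ell^{-4}\tau^{-2}\sim\frac d{dt}\big(\ell^{-4}\tau^{-1}\big).
\]
By Lemma \ref{init}, $\|h_r\|^2\les\ell^{-4}\tau^{-1}$ at $t=0$. So the same holds on $[0,t_1]$, and $\ell^{-4}\tau^{-1}=\beta^2/\ell$.

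\step{2}{The bounds for $\|h\|$ and $\|f_r\|$} From \eqref{P2} and \eqref{scal},
\[
\|\la\vr^{-2}h\|\les\ell^{-2}\la^{-1}+\beta\les\tau^{-1}.
\]
Therefore
\[
\frac d{dt}\|h\|^2\le-2\rho_2\|h_r\|^2+2|z|\,\|F\|\,\|h\|+4|\dot\la|\,\|h\|\,\|\la\vr^{-2}h\|\les\delta\,\ell^{-2}\tau^{-1}.
\]
Integrating in time gives $\|h\|^2\les M^{-2}+\delta M^{-1}\les\delta^3$. Similarly,
\[
\frac d{dt}\|f_r\|^2\le2\|f_r\|\,\|h_r\|+4\la|\dot\la|\,\|\vr^{-1/5}\|^2\les\tau^{-1/2},
\]
so $\|f_r\|^2\les M^{-2}+\sqrt T\les\delta^3$.

\step{3}{The pointwise bound} By \eqref{P1}, $|B^2f_r|\les\vr^{2/5}\mathbf 1_{\vr\le1}+|f_r|$. As $\omega\le1/\vr$, this gives $\|B^2f_r\|\les1$. Hence
\[
\|Bf_r\|^2\le\|f_r\|\,\|B^2f_r\|\les\delta,
\]
and \eqref{eqL} yields $\|\cL f\|\les\delta^{1/2}$. Now \eqref{I3} proves the claim for $r\ge\la$. For $r\le\la$, \eqref{P2} gives $|f_r|\les\la\les\delta^{1/2}\vr^{4/5}$.
\end{proof}

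\subsection{Closing the bootstrap bounds}\label{closing}

\begin{proof}[Proof of Proposition \ref{trap}]
For $m_0\in\DD$, let $t^*(m_0)$ be the supremum of the times $t_1<\min(T,T_+)$ such that \eqref{B1} and \eqref{B2} hold on $[0,t_1]$. We need an $m_0$ with $t^*=T$. Suppose that $t^*<T$ for every $m_0\in\DD$.

\step{1}{Only $m$ can exit} On $[0,t^*)$ we have $(1+|f_r|)/\sqrt N\les1/\la$, which is bounded because $t^*<T$. So $t^*<T_+$ by Lemma \ref{local}, and the bootstrap bounds hold on $[0,t^*]$ by continuity. For small $\la_0$, \eqref{mod1} and Proposition \ref{energy} strictly improve each inequality in \eqref{B2}. Thus \eqref{B2} remains true slightly beyond $t^*$, and necessarily $m(t^*)\in\partial\DD$.

\step{2}{The exit is transversal} By \eqref{mod1}, on $[0,t^*]$,
\[
\tau\dot m=\ell^2\dot\mu+\Big(1+\frac2\ell\Big)m=m-1+O(\delta).
\]
Hence $\frac d{dt}|m-1|^2>0$ whenever $m\in\partial\DD$. It follows that $m(t)$ is in the interior of $\DD$ for $t<t^*$, and outside $\DD$ for $t$ slightly larger than $t^*$. In particular $t^*=0$ when $m_0\in\partial\DD$.

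\step{3}{The topological argument} By Lemma \ref{local}, $m(t)$ is jointly continuous in $(t,m_0)$. Together with Steps 1 and 2, this shows that $t^*$ is continuous in $m_0$. So $m_0\mapsto m(t^*(m_0))$ is a continuous map from $\DD$ to $\partial\DD$ which is the identity on $\partial\DD$. No such map exists.
\end{proof}

\section{Description of the singularity formation}\label{S6}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be given by Proposition \ref{trap}, and let $u=U(x,f)$. The estimates of Sections \ref{S4} and \ref{S5} hold on $[0,T)$.

\step{1}{The blowup speed and the phase} By Proposition \ref{mod}, there is a complex number $\kappa=1+O(\delta)$ such that $\ell^2\dot\mu=-\kappa+O(\ell^{-1/2})$. By \eqref{B1}, $\mu\to0$ as $t\to T$. Integrating from $t$ to $T$, we obtain
\[
\mu(t)=\big(\kappa+O(\ell^{-1/2})\big)\frac{T-t}{|\log(T-t)|^2}.
\]
Since $\operatorname{Re}\mu>0$, the functions $\la=|\mu|$ and $\Theta=-\arg\mu$ are $C^1$ on $[0,T)$. They satisfy \eqref{rate} with $C(u_0)=|\kappa|$ and $\Theta(u_0)=-\arg\kappa$. At $r=\sigma$ we have $|\nabla u|\ge r^{-1}|\partial_\theta u|=2|f|/N\sim1/\la$, so $u$ blows up at time $T$.

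\step{2}{Convergence of the remainder} Let $\tilde u=u-Q_\mu$. By \eqref{grad}, \eqref{B2} and \eqref{P1},
\begin{equation}\label{near}
|\nabla\tilde u|\les\vr^{-1/5}\le r^{-1/5}.
\end{equation}
In the stereographic chart $|u_t|=2r|h|/N$, so
\begin{equation}\label{ut}
\|u_t\|_{L^2(\RR^2)}\les\|h\|\le\delta.
\end{equation}
Thus $u(t)-u_0$ converges in $L^2$. Since $Q_\mu\to-e_3$ boundedly almost everywhere, $\tilde u(t)$ has a limit $u^*$ in $L^2_{\rm loc}$.

By the homogeneity of $U$, $|\nabla u_t|\les|h_r|\vr^{-1}+(1+|f_r|)|h|\vr^{-2}$. For each $a>0$ this gives
\[
\|\nabla u_t\|_{L^2(|x|\ge a)}\le C_a\big(\|h\|+\|h_r\|\big)\le C_a(1+\beta),
\]
which is integrable on $[0,T)$. Also $\nabla Q_\mu\to0$ in $L^2(|x|\ge a)$. Hence $\nabla\tilde u(t)$ converges in $L^2(|x|\ge a)$. By \eqref{near}, $\|\nabla\tilde u(t)\|_{L^2(|x|\le a)}\les a^{4/5}$ uniformly in $t$. Therefore $\nabla\tilde u(t)\to\nabla u^*$ in $L^2(\RR^2)$, which is \eqref{conv}.

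\step{3}{Regularity of the limit} On $|x|\ge\sqrt\la$ we have $|\nabla Q_\mu|\les\la\vr^{-2}\le1$, so $|\nabla u|\les1+r^{-1/5}$ by \eqref{near}. By \eqref{LL2}, $|\mathcal T(u)|=|u_t|/|z|$. Consequently
\[
\int_{|x|\ge\sqrt\la}|\Delta u|^2dx\les\|u_t\|_{L^2}^2+\int_{|x|\le1}|x|^{-4/5}dx+\|\nabla u\|_{L^2}^2,
\]
and the right side is bounded on $[0,T)$ by \eqref{ut} and Step 2. Letting $t\to T$, we see that $\Delta u^*$ agrees on $\RR^2\setminus\{0\}$ with a function in $L^2(\RR^2)$. To include the origin, multiply a test function by $1-\chi(r/a)$. The resulting error is bounded by a multiple of
\[
a^{-1}\int_{|x|\le2a}|\nabla u^*|\,dx\les a^{4/5},
\]
which tends to $0$ with $a$. This proves \eqref{reg}.

\step{4}{Normalization of the data} Replace $u$ by $e^{\alpha R}u(\la_0^2t,\la_0x)$. This is again a solution, and \eqref{conv}--\eqref{reg} still hold, with new $T$, $\la$, $\Theta$, $u^*$ and constants. The transformation sends $Q_{\la_0e^{i\alpha}}$ to $Q$. By Lemma \ref{init}, the new data satisfy $\|\nabla(u_0-Q)\|_{L^2}\les1/|\log\la_0|$. Moreover $u_0-Q\in C_c^\infty$ whenever $\varepsilon$ has compact support, for instance when $\varepsilon=0$. Finally, $\la_0$ and $\varepsilon$ were arbitrary subject to smallness, and only $\alpha$ was selected. This is the codimension one statement.
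\end{proof}

\appendix
\section{Proof of Lemma \ref{local}}\label{SA}
For $X\in\RR^4$, equation \eqref{eq4} reads
\[
f_t=z\Delta f-zV\cdot\nabla f,\qquad V=\frac{4X+2\bar f\,\nabla f}{|X|^2+|f|^2}.
\]
The nonlinearity is a smooth function of $(X,f,\nabla f)$ and vanishes when $\nabla f=0$. All its derivatives are bounded on sets where $N$ is bounded below and $|f|+|\nabla f|$ is bounded above. By Moser's estimates, for every integer $s\ge4$ it defines a smooth map from $\cX^s\cap\{f(0)\ne0\}$ to $H^{s-1}$, with
\begin{equation}\label{moser}
\|V\cdot\nabla f\|_{H^{s-1}}\le C_s\big(\|f\|_{W^{1,\infty}},\inf N\big)\,\|f\|_{\cX^s}.
\end{equation}
Since $\operatorname{Re}z>0$, the kernel of $e^{tz\Delta}$ satisfies Gaussian bounds. So $e^{tz\Delta}$ is bounded on $L^\infty$ and on $H^s$, and $\nabla e^{tz\Delta}$ has norm $O(t^{-1/2})$ on both. The contraction argument for Duhamel's formula (see \cite[Chapter 15, \S1]{Tay}) then gives local existence, uniqueness and continuous dependence. By \eqref{moser} and the singular Gronwall inequality, every $\cX^s$ norm stays bounded on bounded time intervals as long as $\|f\|_{W^{1,\infty}}$ and $1/N$ do. Smoothness in time follows from the equation.

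Suppose that $T_+<\infty$ and that $(1+|f_r|)/\sqrt N$ is bounded. Then $1/N$ and $V$ are bounded. Duhamel's formula and the same Gronwall inequality bound $\|f\|_{W^{1,\infty}}$. Hence the solution extends past $T_+$, a contradiction.

Restricting $f$ to a plane in $\RR^4$ shows that $u=U(x,f)$ is smooth and that $u-u_0\in C([0,T_+),H^\infty(\RR^2))$. It solves \eqref{LL} for $x\ne0$, and so everywhere. Solutions in this class are unique. Indeed, write \eqref{LL} as $u_t=\rho_2\mathcal T(u)+\rho_1\operatorname{div}(u\wedge\nabla u)$. On compact time intervals, the difference $e$ of two solutions satisfies
\[
\frac d{dt}\|e\|_{L^2}^2\le-2\rho_2\|\nabla e\|_{L^2}^2+C\|e\|_{L^2}\|e\|_{H^1}\le C'\|e\|_{L^2}^2,
\]
with constants depending on the two solutions. Gronwall's inequality gives $e=0$.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{BHK} J. B. van den Berg, J. Hulshof, J. R. King, Formal asymptotics of bubbling in the harmonic map heat flow, \textit{SIAM J. Appl. Math.} 63 (2003).
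\bibitem{BW} J. B. van den Berg, J. F. Williams, (In-)stability of singular equivariant solutions to the Landau--Lifshitz--Gilbert equation, \textit{European J. Appl. Math.} 24 (2013); arXiv:1107.2620.
\bibitem{CDY} K.-C. Chang, W.-Y. Ding, R. Ye, Finite-time blow-up of the heat flow of harmonic maps from surfaces, \textit{J. Differential Geom.} 36 (1992).
\bibitem{DPW} J. D\'avila, M. del Pino, J. Wei, Singularity formation for the two-dimensional harmonic map flow into $S^2$, \textit{Invent. Math.} 219 (2020).
\bibitem{GNT} S. Gustafson, K. Nakanishi, T.-P. Tsai, Asymptotic stability, concentration, and oscillation in harmonic map heat-flow, Landau--Lifshitz, and Schr\"odinger maps on $\RR^2$, \textit{Comm. Math. Phys.} 300 (2010); arXiv:0904.0461.
\bibitem{JXYZ} J. Jendrej, J. Xu, X. Yuan, L. Zhao, Quantized slow blowup dynamics for the energy-critical Schr\"odinger map flow, arXiv:2610.20313.
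\bibitem{KKO} K. Kim, S. Kwon, S.-J. Oh, Blow-up dynamics for smooth finite energy radial data solutions to the self-dual Chern--Simons--Schr\"odinger equation, arXiv:2010.03252.
\bibitem{LS} J. M. Linhart, L. A. Sadun, Fast and slow blowup in the $S^2$ sigma model and $(4+1)$-dimensional Yang--Mills model, \textit{Nonlinearity} 15 (2002); arXiv:math-ph/0105024.
\bibitem{MRR} F. Merle, P. Rapha\"el, I. Rodnianski, Blowup dynamics for smooth data equivariant solutions to the critical Schr\"odinger map problem, \textit{Invent. Math.} 193 (2013), 249--365.
\bibitem{MZ} F. Merle, H. Zaag, Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$, \textit{Duke Math. J.} 86 (1997).
\bibitem{Per} G. Perelman, Blow up dynamics for equivariant critical Schr\"odinger maps, \textit{Comm. Math. Phys.} 330 (2014); arXiv:1212.6709.
\bibitem{RS} P. Rapha\"el, R. Schweyer, Stable blowup dynamics for the 1-corotational energy critical harmonic heat flow, \textit{Comm. Pure Appl. Math.} 66 (2013).
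\bibitem{Tay} M. E. Taylor, \textit{Partial Differential Equations III: Nonlinear Equations}, Springer.
\bibitem{WZZ} J. Wei, Q. Zhang, Y. Zhou, Finite-time singularity formations for the Landau--Lifshitz--Gilbert equation in dimension two, arXiv:2210.05800.
\bibitem{XZ} J. Xu, L. Zhao, Blowup dynamics for smooth equivariant solutions to energy critical Landau--Lifschitz flow, arXiv:2012.13879.
\end{thebibliography}

\end{document}
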